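\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
{\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\lo}{<_{\mathsf{left}}}
\newcommand{\ro}{<_{\mathsf{right}}}

\begin{document}

\title[Finite Thurston type orderings]{A short proof of the normal form description of finite Thurston type orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito showed that a finite Thurston type ordering of the braid group $B_n$ compares positive braids lexicographically by the codes of their $\C$-normal forms, and that it well-orders $B_n^+$ with order type $\omega^{\omega^{n-2}}$. We give a short proof of both results. It rests on one comparison principle, which is proved by cancelling common left divisors. Neither Property $S$ nor any analysis of the subwords of normal forms is needed.
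\end{abstract}
\maketitle

\section{Introduction}

For $n\geq 2$, let $B_n$ be the braid group, with generators $\sigma_1,\ldots,\sigma_{n-1}$ and relations
\[
\sigma_i\sigma_j=\sigma_j\sigma_i \quad (|i-j|\geq 2),\qquad
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j \quad (|i-j|=1).
\]
Products of the $\sigma_i$ are called \emph{positive braids}. They form a monoid $B_n^+$.

Dehornoy \cite{d1} found a left-invariant total ordering of $B_n$. It was interpreted through curve diagrams in \cite{fgrrw}, and it belongs to the family of \emph{finite Thurston type orderings} studied by Short and Wiest \cite{sw}. Burckel \cite{b} described the Dehornoy ordering of $B_n^+$ by a normal form, using a transfinite induction, and computed its order type. Dehornoy \cite{d2}, relying on Burckel's theorem, recast the description in terms of maximal right divisors. For extensions of this approach to other Garside groups, see \cite{ap,fg}.

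Ito \cite{i1} treated all finite Thurston type orderings $<$. He attached to each positive braid $\beta$ a nested sequence of integers $\C(\beta;<)$, the code of its \emph{$\C$-normal form}, and proved the following theorems. Here $\lo$ is the lexicographical ordering from the left.

\begin{thm}[Ito]\label{thm:main}
For every finite Thurston type ordering $<$ of $B_n$ and all $\alpha,\beta\in B_n^+$,
\[ \alpha<\beta \iff \C(\alpha;<)\lo\C(\beta;<). \]
\end{thm}

\begin{thm}[Ito]\label{thm:type}
Every finite Thurston type ordering of $B_n$ restricts to a well-ordering of $B_n^+$ of order type $\omega^{\omega^{n-2}}$.
\end{thm}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{i1}. (The analogues for dual braid monoids \cite{f,i2} concern different normal forms.) That proof finds, case by case, subwords which a normal form must contain. It then uses Property $S$, which says that inserting a generator increases a braid, to bound each normal form by two model words, and computes how these words act on an arc.

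The purpose of this paper is to replace all three steps by one statement. Write $\alpha\prec_k\beta$ if $\beta$ sends the vertical chord between the punctures $k$ and $k+1$ further to the left than $\alpha$ does. We show in Proposition \ref{prop:key}:
\begin{quote}
\emph{If $\alpha,\beta$ are positive, $\alpha\prec_1\beta$, and no generator other than $\sigma_k$ is a right divisor of $\beta$, then $\alpha\prec_k\beta$.}
\end{quote}
This carries an inequality from the leading factors of two normal forms through the remaining factors, without looking inside them. Beyond the construction of the orderings, we use only the basic facts about $B_n^+$ recalled in Section 2.

Several ingredients have predecessors. The closest is Cumplido's theorem \cite{c} that a bending point of a system of closed curves gives a prefix of its minimal positive standardizer. Proposition \ref{prop:div} is a version of that theorem and of its inductive proof. What we add is that the paths need not be embedded and that a common initial segment of two paths is followed, which provides the link with orderings. Following the first letter of a reduced word, as in Lemma \ref{lem:cone}, is Larue's technique \cite{l}. The factorization in Section 4.1 is due to Dehornoy \cite{d2} and Ito \cite{i1}, and we reprove what we need about it. The reduction to normal orderings and the use of squares of generators for Theorem \ref{thm:type} are also from \cite{i1}, although we avoid the appeal made there to the solution of the Tits conjecture.

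Sections 2 and 3 recall the orderings and the codes. Both theorems are proved in Section 4.

\section{Thurston type orderings}

\subsection{Construction via arcs}

The material of this subsection is standard; see \cite{sw,ddrw}. Let $D_n$ be the unit disc with punctures $p_1,\ldots,p_n$ placed from left to right on the horizontal diameter. We identify $B_n$ with the mapping class group of $D_n$ relative to the boundary. It acts on the left, and $\sigma_i$ is the clockwise half twist exchanging $p_i$ and $p_{i+1}$. Paths are taken up to homotopy fixing their ends.

Consider the nontrivial paths from a given point of $\partial D_n$ to $\partial D_n$. Lift them to the universal cover, starting at one point $*$. The cover compactifies to a disc, and the lifts end at distinct points of its boundary circle minus $*$, which is a line. This gives a total ordering of the paths, preserved by $B_n$. We orient it so that $x<y$ means that $y$ branches off to the left of $x$.

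For $1\leq k\leq n-1$, let $V_k$ be the upward vertical chord between $p_k$ and $p_{k+1}$. Cutting along $V_k$ shows that its stabilizer is the subgroup $H_k\cong B_k\times B_{n-k}$ generated by the $\sigma_i$ with $i\neq k$. Define
\[ \alpha\prec_k\beta \iff \alpha V_k<\beta V_k. \]
Exactly one of $\alpha\prec_k\beta$, $\beta\prec_k\alpha$ and $\alpha^{-1}\beta\in H_k$ holds. The relation $\alpha\prec_k\beta$ is unaffected if both braids are multiplied on the left by the same braid, or if either is multiplied on the right by an element of $H_k$.

A permutation $\bk=(k_1,\ldots,k_{n-1})$ of $1,\ldots,n-1$ defines a \emph{normal} finite Thurston type ordering:
\[
\alpha<\beta \iff \alpha\prec_{k_j}\beta \text{ for the least $j$ such that } \alpha^{-1}\beta\notin H_{k_j}.
\]
The identity permutation gives the \emph{Dehornoy ordering} $<_D$. A set of consecutive generators generates the braid group of a vertical band of $D_n$. A normal ordering restricts on this group to the normal ordering given by the chords in the band. In particular, $<_D$ restricts to $<_D$ on $B_{n-1}$.

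Every finite Thurston type ordering $<$ is conjugate to a normal one \cite{sw}. That is, there are a normal ordering $<_N$ and a braid $P$ such that
\begin{equation}\label{eq:conj}
\alpha<\beta \iff \alpha P<_N\beta P.
\end{equation}

\subsection{Positive braids}

We use the following facts from Garside's theory; see \cite{g} and \cite[Section 1]{d2}. Two positive words represent the same braid only if they are connected through positive words by the defining relations. The braid
\[ \Delta=(\sigma_1\cdots\sigma_{n-1})(\sigma_1\cdots\sigma_{n-2})\cdots(\sigma_1) \]
defines the involution $\Phi(g)=\Delta^{-1}g\Delta$, which sends $\sigma_i$ to $\sigma_{n-i}$. The square $\Delta^2$ is central, and for any $g$ the braid $g\Delta^{2p}$ is positive when $p$ is large. So we may take $P$ in \eqref{eq:conj} to be positive, and we do so.

If $\beta=uv$ with $u,v\in B_n^+$, then $u$ is a \emph{left divisor} and $v$ a \emph{right divisor} of $\beta$. For a set $I$ of indices, let $B_I^+$ be the monoid generated by the $\sigma_i$ with $i\in I$. Among the right divisors of $\beta$ in $B_I^+$ there is one, written $\beta\wedge B_I^+$, of which all the others are right divisors in $B_I^+$.

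\section{Codes and the $\C$-normal form}

We recall the definitions of \cite{i1}, numbering all factors by a single index. Let $<$ be the normal ordering of $B_n$ given by $\bk$, with $n\geq3$, and put $K_j=\{k_{j+1},\ldots,k_{n-1}\}$. For $t\geq 2-n$ define an interval of integers
\[
I_t=\begin{cases}
\{1,\ldots,n-2\} & \text{if $t\geq1$ is odd},\\
\{2,\ldots,n-1\} & \text{if $t\geq0$ is even},\\
\text{the largest interval in $K_j$ containing $k_{j+1}$} & \text{if $t=-j<0$}.
\end{cases}
\]
We regard $M_t=B_{I_t}^+$ as a positive braid monoid on fewer than $n$ strands, with a normal ordering $<_t$, as follows. For $t\leq 0$ we shift the indices so that they start at $1$, and $<_t$ is the restriction of $<$. For $t\geq1$ we identify $M_t$ with $B_{n-1}^+$ by $\Phi^{t-1}$, and $<_t$ corresponds to $<_D$.

\begin{defn}[Codes]
For $n=2$, the only code of $\sigma_1^a$ is the integer $a$, and both $\lo$ and $\ro$ are the usual ordering of integers. For $n\geq3$, a \emph{code} of $\beta\in B_n^+$ is a sequence $(\ldots,c_1,c_0,\ldots,c_{2-n})$ obtained by choosing a factorization
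\[ \beta=\cdots E_1E_0E_{-1}\cdots E_{2-n},\qquad E_t\in M_t, \]
with almost all factors trivial, and a code $c_t$ of each $E_t$ with respect to $<_t$. The ordering $\lo$ compares two codes by applying $\lo$ to their entries at the largest index where they differ. The ordering $\ro$ applies $\ro$ at the smallest such index.
\end{defn}

In \cite{i1} the factors are called $A_t$ for $t\geq0$ and $X_j$ for $t=-j$. A code spells a positive word, so it determines its braid. The trivial braid has only the zero code, which is least for both orderings.

\begin{defn}[The $\C$-normal form]
For a normal ordering, $\C(\beta;<)$ is the $\ro$-greatest code of $\beta$, and the word it spells is the \emph{$\C$-normal form} of $\beta$. For a general finite Thurston type ordering, one fixes $<_N$ and $P$ as in \eqref{eq:conj} and sets $\C(\beta;<)=\C(\beta P;<_N)$.
\end{defn}

Lemma \ref{lem:greedy} below shows that the greatest code exists and computes it.

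\begin{exam}
Let $n=3$ and omit leading zeros. For $\bk=(1,2)$ the normal form of $\Delta^2$ is $\sigma_1\sigma_2^2\sigma_1\sigma_2^2$, with code $(1,2,1,0,2)$. For $\bk=(2,1)$ it is $\sigma_2\sigma_1^2\sigma_2\sigma_1^2$, with code $(1,2,1,2)$.
\end{exam}

\section{Combinatorial description of the orderings}

\subsection{Properties of the normal form}

Call a positive braid \emph{$k$-terminal} if no $\sigma_i$ with $i\neq k$ is a right divisor of it. A right divisor of a $k$-terminal braid is $k$-terminal.

\begin{lem}\label{lem:coset}
If $\alpha,\beta$ are $k$-terminal and $\alpha^{-1}\beta\in H_k$, then $\alpha=\beta$.
\end{lem}

\begin{proof}
Let $I=\{i : i\neq k\}$. As $H_k$ is a product of two braid groups, $\alpha^{-1}\beta=uv^{-1}$ with $u,v\in B_I^+$. We have $(\alpha u)\wedge B_I^+=wu$, where $w\in B_I^+$ is a right divisor of $\alpha$, so $w=1$. Likewise $(\beta v)\wedge B_I^+=v$. Since $\alpha u=\beta v$, we get $u=v$.
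\end{proof}

In the setting of Section 3, define the \emph{factors} $F_t$ and the \emph{remainders} $\beta_t$ of $\beta\in B_n^+$ by
\[ \beta_{2-n}=\beta,\qquad F_t=\beta_t\wedge M_t,\qquad \beta_t=\beta_{t+1}F_t. \]
For $t\geq0$ every generator lies in $M_t$ or $M_{t+1}$, so $\beta_t=1$ for large $t$. Put
\[
\kappa(t)=\begin{cases}
k_{1-t} & \text{if $t\leq0$},\\
1 & \text{if $t\geq1$ is odd},\\
n-1 & \text{if $t\geq2$ is even}.
\end{cases}
\]
For $t\geq1$, $\kappa(t)$ is the only index missing from $I_{t-1}$.

\begin{lem}\label{lem:greedy}
\begin{enumerate}
\item The code $\C(\beta;<)$ exists, and its entries are $\C(F_t;<_t)$.
\item Every $F_t$ is $\kappa(t)$-terminal, and so is $\beta_t$ for $t\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $E$ is a right divisor of $F$, then each code of $E$ is at most some code of $F$ in the ordering $\ro$. Indeed, on two strands we raise the exponent, and on more strands we put the missing generators into unused factors further to the left.

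By induction on $n$, the codes $\C(F_t;<_t)$ exist, and they form a code of $\beta$. Let $(c_t)$ be another code of $\beta$, coming from a factorization $(E_t)$, and let $t$ be least with $c_t\neq\C(F_t;<_t)$. Then $E_s=F_s$ for $s<t$. So $E_t$ is a right divisor of $\beta_t$, hence of $F_t$, and $c_t\ro\C(F_t;<_t)$ by the first paragraph.

(2) For $t\geq1$ this follows from the maximality of $F_{t-1}$. For $t=-j\leq0$ it suffices to show that no $\sigma_i$ with $i\in K_{j+1}$ is a right divisor of $\beta_{-j}$. This is vacuous for $j=n-2$. Assume it for some $j\geq1$, and suppose that $\sigma_i$ with $i\in K_j$ is a right divisor of $\beta_{1-j}$. By the maximality of $F_{-j}$ we have $i\notin I_{-j}$. So $i\in K_{j+1}$, and $i$ is not adjacent to $I_{-j}$. Then $\sigma_i$ commutes with $F_{-j}$ and is a right divisor of $\beta_{-j}$, a contradiction.
\end{proof}

\subsection{Cutting sequences and computations}

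The vertical line through $p_i$ consists of an upper and a lower \emph{wall}. The walls cut $D_n$ into $n+1$ simply connected strips. Let $v_0$ and $v_n$ be the left and right ends of the diameter, and for $0<i<n$ let $v_i$ be the midpoint of $p_i$ and $p_{i+1}$. Let $a_i$ and $b_i$ be the paths from $v_{i-1}$ to $v_i$ which pass above and below $p_i$, respectively.

A path between two of the $v_i$ is a unique reduced word in the letters $a_i^{\pm1},b_i^{\pm1}$, which records the walls it crosses. We identify the path with this word, and write $[w]$ for the set of paths beginning with $w$. A \emph{boundary path} is one with both ends in $\{v_0,v_n\}$. It need not be embedded.

We represent $\sigma_j$ by a half twist centred at $v_j$ and fixing every $v_i$. It acts by
\begin{equation}\label{eq:action}
a_j\mapsto a_ja_{j+1}b_{j+1}^{-1},\quad b_j\mapsto a_j,\quad
a_{j+1}\mapsto b_{j+1},\quad b_{j+1}\mapsto a_j^{-1}b_jb_{j+1},
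\end{equation}
and fixes the letters of other indices. On boundary paths these substitutions give the action of $B_n$. There are two symmetries. The \emph{reflection} in the diameter exchanges $a_i$ with $b_i$, and $\sigma_j$ with $\sigma_j^{-1}$. The \emph{rotation} through $\pi$ exchanges $a_i$ with $b_{n+1-i}^{-1}$, and $\sigma_j$ with $\sigma_{n-j}$.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item $\sigma_j[c]\subset[c]$ for every letter $c$ of index other than $j,j+1$.
\item $\sigma_j[a_j]\subset[a_ja_{j+1}]$ and $\sigma_j[b_{j+1}^{-1}]\subset[b_{j+1}^{-1}b_j^{-1}]$.
\item $\sigma_j[b_ja_{j+1}]\subset[a_j]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\sigma_j(c)=peq$, where the letters $e^{\pm1}$ occur neither in $p$, nor in $q$, nor in the image of a letter other than $c^{\pm1}$. When we substitute into a reduced word and reduce, no $e^{\pm1}$ is cancelled. For the first such cancellation would come from a subword $c^{\pm1}wc^{\mp1}$ with $\sigma_j(w)$ trivial, hence with $w$ trivial. Thus $\sigma_j[c]\subset[pe]$. Taking $e=c$ gives (1). Taking $c=a_j$ and $e=a_{j+1}$ gives the first half of (2), and rotation gives the second.

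Let $z\in[b_ja_{j+1}]$. The nontrivial path $\sigma_jz$ begins with $a_j$, with $b_j$, or with a letter of index $j-1$. By the reflections of (2) and (1), the last two cases would force $z$ to begin with $b_jb_{j+1}$ or with a letter of index $j-1$. This proves (3).
\end{proof}

Call the letters $a_i,b_i^{-1}$ \emph{clockwise} and the letters $b_i,a_i^{-1}$ \emph{anticlockwise}, according to their direction around $p_i$. In a reduced word, an anticlockwise letter followed by a clockwise one forms a subword $(b_ia_{i+1})^{\pm1}$, which we call a \emph{valley at $i$}. A clockwise letter followed by an anticlockwise one forms a subword $(a_ib_{i+1})^{\pm1}$, which we call a \emph{peak at $i$}.

Two boundary paths starting at $v_0$ are compared at the first place where their words differ. We need only the following lists of the ways to leave a strip, from the leftmost (greatest) to the rightmost:
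\[
\text{at the start: } a_1,\ b_1;\qquad
\text{after $a_i$: } a_{i+1},\ b_{i+1},\ b_i^{-1};\qquad
\text{after $b_i$: } a_i^{-1},\ a_{i+1},\ b_{i+1}.
\]
For $i=n$, the pair $a_{i+1},b_{i+1}$ is replaced by stopping at $v_n$. Put
\[ \gamma_k=b_1\cdots b_k\,a_{k+1}\cdots a_n\quad(0\leq k\leq n),\qquad \rho=a_1b_1^{-1}=\gamma_0\gamma_1^{-1}. \]
The paths $\gamma_0$ and $\gamma_n$ run along $\partial D_n$, so every braid fixes them. Let $1\leq k\leq n-1$. Sliding the ends of $V_k$ clockwise along $\partial D_n$ turns it into $\gamma_k$. The slide takes place in a collar and commutes with all braids, so $\alpha\prec_k\beta$ is equivalent to $\alpha\gamma_k<\beta\gamma_k$, and the stabilizer of $\rho$ is $H_1$. For $g\in B_n$ we have
\begin{equation}\label{eq:test}
g\rho\in[b_1\cdots b_ka_{k+1}]\cup[b_1\cdots b_kb_{k+1}]\ \Longrightarrow\ g\prec_k1.
\end{equation}
Indeed, the lists give $\gamma_k<\rho$ and $g\rho\leq\gamma_k$, whence $g\gamma_k<g\rho\leq\gamma_k$.

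The next lemma says that an embedded spiral which starts on the boundary can only wind inwards.

\begin{lem}\label{lem:spiral}
If an embedded loop at $v_0$ begins with $b_1\cdots b_ia_i^{-1}$, then every letter of index $i+1$ in it comes after some clockwise letter.
\end{lem}

\begin{proof}
After removing bigons with the walls, the loop is still embedded and its crossings spell its reduced word. Suppose that only anticlockwise letters precede the first letter of index $i+1$. Reading backwards, we find that this letter immediately follows $a_j^{-1}b_j\cdots b_i$ for some $j\leq i$. So the loop has two disjoint runs through the lower walls $j,\ldots,i$: the initial run and this later one.

At wall $j$ the later run is the higher, because it has just turned around $p_j$, while the initial run arrives from the far side of the strip. At wall $i$ the initial run is the higher, because it is about to turn around $p_i$, while the later run goes on across the strip. But disjoint runs cannot change their vertical order.
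\end{proof}

\begin{lem}\label{lem:first}
If $g\in B_n$ and $g\rho\in[b_1]$, then $g\rho$ has a valley. If its first valley is at $k$, then $g\prec_k1$ and $g\prec_11$.
\end{lem}

\begin{proof}
The loop $g\rho$ is embedded and winds once clockwise around a puncture, so it contains a clockwise letter. The first such letter ends the first valley. Let $b_1\cdots b_i$ be the longest prefix of $g\rho$ of this form. If the next letter is $a_{i+1}$, then $k=i$. Otherwise it is $a_i^{-1}$. Both letters of the first valley then have index at most $i$ by Lemma \ref{lem:spiral}, so $k<i$. In either case \eqref{eq:test} applies, both with the index $k$ and with the index $1$.
\end{proof}

\begin{lem}\label{lem:flip}
For $g\in B_n$ the following are equivalent:
\[ \textup{(a)}\ g\rho\in[b_1],\qquad \textup{(b)}\ g\prec_11,\qquad \textup{(c)}\ \Phi(g)\prec_{n-1}1. \]
In particular, $\alpha\prec_1\beta$ if and only if $\Phi(\alpha)\prec_{n-1}\Phi(\beta)$.
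\end{lem}

\begin{proof}
Assume (a). Lemma \ref{lem:first} gives (b). By \eqref{eq:action},
\[ \Delta\gamma_{n-1}=\sigma_1\cdots\sigma_{n-1}\gamma_{n-1}=a_1b_2\cdots b_n=\rho\gamma_n. \]
The path $g\Delta\gamma_{n-1}=(g\rho)\gamma_n$ begins with $b_1$, since $\gamma_n$ can cancel only letters $b_i^{-1}$. Hence $g\Delta\gamma_{n-1}<\Delta\gamma_{n-1}$, which is (c).

Assume (b) or (c). Then $g\notin H_1$, so $h\rho<\rho$ for some $h\in\{g,g^{-1}\}$. By the lists, $h\rho$ begins with $b_1$ or with $a_1b_1^{-1}$. In the second case all letters before the first one of index $2$ would be clockwise, so by the reflection of Lemma \ref{lem:spiral} there is no letter of index $2$. Then $h\rho$ is a power of $\rho$ which winds once clockwise, contrary to $h\rho\neq\rho$. Thus $h$ satisfies (a), and hence both (b) and (c). Neither (b) nor (c) can hold for a braid and its inverse, so $h=g$.
\end{proof}

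\subsection{Valleys, peaks and divisors}

Two boundary paths \emph{share a valley at $i$} if they have a common prefix which contains a valley at $i$.

\begin{lem}\label{lem:move}
Suppose that $x$ and $x'$ share a valley at $i$.
\begin{enumerate}
\item If $j\neq i$, then $\sigma_jx$ and $\sigma_jx'$ share a valley at $i$.
\item If $|i-j|=1$, then $\sigma_i\sigma_jx$ and $\sigma_i\sigma_jx'$ share a valley at $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L_i=[b_i^{-1}]$ and $R_i=[a_{i+1}]$. Cutting at the middle of the valley, we see that $x,x'$ share a valley at $i$ exactly when
\[ x=w^{-1}z,\qquad x'=w^{-1}z', \]
with $w$ in one of $L_i,R_i$ and with $z,z'$ in the other. For $j\neq i$, Lemma \ref{lem:cone} shows that $\sigma_j$ maps each of these sets into itself. This proves (1).

For (2) we may assume $j=i-1$, by rotation. For a path $y$ starting at $v_i$, put $f(y)=\sigma_i(b_i\cdot\sigma_{i-1}y)$. Then $\sigma_i\sigma_{i-1}x=f(w)^{-1}f(z)$, and similarly for $x'$. By Lemma \ref{lem:cone},
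\[
f(L_i)\subset\sigma_i[b_{i-1}^{-1}]\subset L_{i-1},\qquad
f(R_i)\subset\sigma_i[b_ia_{i+1}]\subset R_{i-1}. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:div}
Let $\beta\in B_n^+$ and let $x,x'$ be boundary paths.
\begin{enumerate}
\item If $x,x'$ share a valley at $i$ and $\beta x,\beta x'$ share no valley, then $\sigma_i$ is a right divisor of $\beta$.
\item If $x$ has no peak and $\beta x$ has a peak at $i$, then $\sigma_i$ is a left divisor of $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on the length of $\beta$. Clearly $\beta\neq1$, so write $\beta=\beta'\sigma_j$. We may assume $j\neq i$. Lemma \ref{lem:move}(1) and induction give $\beta'=\beta''\sigma_i$. If $|i-j|\geq2$, then $\beta=\beta''\sigma_j\sigma_i$. If $|i-j|=1$, then Lemma \ref{lem:move}(2) and induction give $\beta''=\beta'''\sigma_j$, so
\[ \beta=\beta'''\sigma_j\sigma_i\sigma_j=\beta'''\sigma_i\sigma_j\sigma_i. \]

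(2) The reflection $y$ of $\beta x$ has a valley at $i$. Let $\beta^{\mathrm{rev}}$ be $\beta$ read backwards. Then $\beta^{\mathrm{rev}}y$ is the reflection of $x$, which has no valley. By (1) for the pair $y,y$, the generator $\sigma_i$ is a right divisor of $\beta^{\mathrm{rev}}$.
\end{proof}

We now reach the comparison principle.

\begin{prop}\label{prop:key}
Let $\alpha,\beta\in B_n^+$.
\begin{enumerate}
\item If $\alpha\prec_1\beta$ and $\beta$ is $k$-terminal, then $\alpha\prec_k\beta$.
\item If $\alpha\prec_{n-1}\beta$ and $\beta$ is $1$-terminal, then $\alpha\prec_1\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Cancelling a common left divisor preserves the hypotheses and does not affect the conclusion. So assume that no generator is a left divisor of both $\alpha$ and $\beta$. By Lemma \ref{lem:flip}, the loop $x=\beta^{-1}\alpha\rho$ begins with $b_1$. Let its first valley be at $i$. Lemma \ref{lem:first} gives $\alpha\prec_i\beta$, so it suffices to show that $i=k$.

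Cut $x$ just after this valley, and continue to the boundary by clockwise letters: append $a_{i+2}\cdots a_n$ if the valley is $b_ia_{i+1}$, and $b_{i-1}^{-1}\cdots b_1^{-1}$ if it is $a_{i+1}^{-1}b_i^{-1}$. The resulting boundary path $x'$ shares a valley at $i$ with $x$. It consists of anticlockwise letters followed by clockwise letters, so it has no peak.

Suppose that $\beta x=\alpha\rho$ and $\beta x'$ share a valley. By Lemma \ref{lem:cone} every generator maps $[a_1]$ into itself, so $\alpha\rho$ begins with $a_1$. The common prefix thus begins with a clockwise letter and contains an anticlockwise one. Hence it contains a peak, say at $j$. Neither $\rho$ nor $x'$ has a peak, so by Proposition \ref{prop:div}(2), $\sigma_j$ is a left divisor of both $\alpha$ and $\beta$. This is a contradiction.

Therefore $\beta x$ and $\beta x'$ share no valley. By Proposition \ref{prop:div}(1), $\sigma_i$ is a right divisor of $\beta$, and so $i=k$.

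(2) By Lemma \ref{lem:flip}, this is (1) for $\Phi(\alpha)$, $\Phi(\beta)$ and $k=n-1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:type}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:conj} and the definition of the code, we may assume that $<$ is normal. The case $n=2$ holds because $\sigma_1\gamma_1=a_1b_2>\gamma_1$. Let $n\geq3$ and $\alpha\neq\beta$. Denote the factors and remainders of $\alpha$ by $E_s,\alpha_s$, and those of $\beta$ by $F_s,\beta_s$. Let $t$ be the largest index with $E_t\neq F_t$. By Lemma \ref{lem:greedy}(1) and induction on $n$, it is enough to prove
\begin{equation}\label{eq:lex}
E_t<_tF_t \iff \alpha<\beta.
\end{equation}
Both orderings are total, so one implication suffices. Assume $E_t<_tF_t$.

We first check that $E_t\prec_{\kappa(t)}F_t$. By Lemmas \ref{lem:greedy}(2) and \ref{lem:coset}, $E_t^{-1}F_t\notin H_{\kappa(t)}$. If $t=-j\leq0$, both factors lie in $H_{k_1},\ldots,H_{k_j}$, so $<$ compares them by $\prec_{k_{j+1}}$, as required. If $t\geq1$, then $<_D$ compares $\Phi^{t-1}(E_t)$ and $\Phi^{t-1}(F_t)$ by $\prec_1$, and for even $t$ we apply Lemma \ref{lem:flip}. Since $\alpha_{t+1}=\beta_{t+1}$, it follows that
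\[ \alpha_t\prec_{\kappa(t)}\beta_t. \]

Suppose $t=-j\leq0$. The factors to the right of $E_t$ and $F_t$ lie in $H_{k_1},\ldots,H_{k_{j+1}}$. So $\alpha^{-1}\beta$ lies in $H_{k_1},\ldots,H_{k_j}$, and $\alpha\prec_{k_{j+1}}\beta$. Thus $\alpha<\beta$.

Suppose $t\geq1$. For every $s\geq1$ we have
\[
\alpha_s\prec_{\kappa(s)}\beta_s\ \Longrightarrow\
\alpha_{s-1}\prec_{\kappa(s)}\beta_{s-1}\ \Longrightarrow\
\alpha_{s-1}\prec_{\kappa(s-1)}\beta_{s-1}.
\]
The first implication holds because $M_{s-1}\subset H_{\kappa(s)}$. As $\beta_{s-1}$ is $\kappa(s-1)$-terminal, the second is Proposition \ref{prop:key}(1) for odd $s$ and Proposition \ref{prop:key}(2) for even $s$. Descending from $s=t$, we obtain $\alpha_0\prec_{k_1}\beta_0$. The remaining factors lie in $H_{k_1}$, so $\alpha\prec_{k_1}\beta$, and $\alpha<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
First let $<$ be normal. Call a word $\sigma_{i_1}^2\cdots\sigma_{i_r}^2$ a \emph{walk} if $|i_s-i_{s+1}|\leq1$ for all $s$. No defining relation applies to a walk, so its right divisors are its suffixes. Let $\Omega_n\subset B_n^+$ be the set of nonempty walks which begin and end with $\sigma_1^2$. Put $T=\sigma_2^2\sigma_3^2\cdots\sigma_{k_1}^2$, which is trivial if $k_1=1$. We show by induction on $n$ that $B_n^+$ and its subset $\Omega_nT$ both have order type $\omega^{\omega^{n-2}}$. This is clear for $n=2$. Let $n\geq3$ and $\theta=\omega^{\omega^{n-3}}$.

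Each $(M_t,<_t)$ is well-ordered, with order type at most $\theta$ and least element $1$. By \eqref{eq:lex}, positive braids are ordered lexicographically by their finitely supported sequences of factors. So $B_n^+$ is well-ordered, with order type at most $\theta^\omega=\omega^{\omega^{n-2}}$.

Conversely, let $m\geq2$ be even and take $w_1,\ldots,w_m\in\Omega_{n-1}$. Put
\[
F_{m+1}=\sigma_1^2,\qquad
F_t=\Phi^{t-1}(\sigma_{n-2}^2\cdots\sigma_1^2\,w_t)\quad(1\leq t\leq m),\qquad F_0=T.
\]
The product $F_{m+1}\cdots F_0$ is a walk and lies in $\Omega_nT$. It ends with $\sigma_{k_1}$, and each $F_t$ with $t\geq1$ ends with $\sigma_{\kappa(t)}\notin M_{t-1}$. Hence the $F_t$ are its factors, those of negative index being trivial. By \eqref{eq:lex} and left invariance, these products are ordered lexicographically by $(w_m,\ldots,w_1)$, each entry being compared by $<_D$. By induction $(\Omega_{n-1},<_D)$ has order type $\theta$. So $\Omega_nT$ has order type at least $\theta^m$ for every even $m$, hence at least $\theta^\omega$. This completes the induction.

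For a general ordering, take $<_N$ and $P$ as in \eqref{eq:conj}, and choose $p$ so that $Q=P^{-1}\Delta^{2p}$ is positive. Right multiplication by $P$ is an order embedding of $(B_n^+,<)$ in $(B_n^+,<_N)$. Since $\Delta^{2p}$ is central, right multiplication by $Q$ is an order embedding in the opposite direction. Thus $(B_n^+,<)$ is well-ordered and has the same order type as $(B_n^+,<_N)$.
\end{proof}

\end{document}
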